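\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of existence and blow-up]{A short proof of existence and blow-up for non-autonomous viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bianchini and Leccese on the equation
\[
u_t+(b(t,x)u^{k+1})_x=u_{xx}.
\]
For drifts with $b\in L^{p,\infty}$, $p\in(2,\infty]$, or $b_x\in L^{p,\infty}$, $p\in(1,\infty]$, global existence holds exactly up to $k=1-1/p$ and $k=2-1/p$, respectively. One estimate for the mass above a level gives both the global bound and the decay $t^{-1/2}$, for both classes of drifts. One test function gives blow-up.
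\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:pde}
\begin{cases}
u_t+(b(t,x)u^{k+1})_x=u_{xx}, & x\in\R,\ t>0,\\
u(0)=u_0\in L^1(\R)\cap L^\infty(\R),
\end{cases}
\end{equation}
with $k>0$. We consider the two classes of drifts introduced in \cite{BL}, each with its critical exponent $\kappa$. For every $T<\infty$ we require one of the following.
\begin{enumerate}
\item The drift is in weak $L^p$:
\begin{equation}\label{H1}\tag{H1}
b\in L^\infty((0,T),L^{p,\infty}(\R)),\qquad p\in(2,\infty],\qquad \kappa:=1-\tfrac1p.
\end{equation}
\item The drift is bounded on $(0,T)\times(-1,1)$, and its derivative is in weak $L^p$:
\begin{equation}\label{H2}\tag{H2}
b_x\in L^\infty((0,T),L^{p,\infty}(\R)),\qquad p\in(1,\infty],\qquad \kappa:=2-\tfrac1p.
\end{equation}
\end{enumerate}
The bounds are understood to hold up to $t=0$, as in the local theory of \cite[Section 3]{BL}. Note that $\kappa>\frac12$ in both cases. Solutions are always bounded on compact subintervals of their interval of existence (Definition \ref{def:sol}).

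The main result is the following theorem of Bianchini and Leccese \cite[Theorem 1.1]{BL}.

\begin{theorem}\label{thm:main}
If $k\le\kappa$, then for every drift satisfying \eqref{H1} or \eqref{H2} and every $u_0\in L^1\cap L^\infty$, problem \eqref{eq:pde} has a unique solution on $[0,\infty)$.

If $k>\kappa$, then each of the two classes contains a compactly supported drift $b=b(x)$ with the following property: for every $m>0$ there is a nonnegative $u_0\in C_c^\infty(\R)$ of mass $m$ whose solution blows up in $L^\infty$ in finite time.
\end{theorem}

The first part is Theorem \ref{thm:global} below, and the second is Theorem \ref{thm:blowup}. In case \eqref{H2}, \cite{BL} also assumes $k\ge\frac12$ and $\int x^2|u_0|<\infty$. We need neither condition.

Guidolin, Sch\"utz, Ziebell and Zingano \cite{GSZZ} treated bounded Lipschitz drifts with $k<2$ and asked what happens for $k\ge2$. The answer in \cite{BL} contains the only proof of Theorem \ref{thm:main} that we know. It passes to self-similar variables and estimates a truncated entropy by Lorentz space interpolation and Gagliardo--Nirenberg inequalities. It then derives an $L^2$ bound, and reaches $L^\infty$ by a Moser iteration. Blow-up is obtained there from the second moment, following Toscani \cite{Tos}. Related equations on bounded domains in dimension at least three are studied in \cite{BBC,BFZ}. In particular, \cite{BFZ} proves $L^q$ bounds, $q<\infty$, at the critical exponent for drifts in Lebesgue spaces and arbitrary mass.

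Our proof goes from $L^1$ to $L^\infty$ directly, through the mass above a level,
\[
F(t,\lambda)=\int (u(t,x)-\lambda)_+\,dx .
\]
Suppose that $F(t,a)\le M$ at all times. If the mass above a slightly higher level is close to $M$, then the corresponding superlevel set is short. The solution is therefore steep there, and diffusion dominates the drift. So raising the level lowers the bound $M$ by a definite amount (Lemma \ref{lem:step}). For $k\le\kappa$ this amount does not deteriorate at high levels, and any initial mass is used up at a finite level. Apart from linear theory for the heat equation, the only inequalities involved are those of H\"older and Young and $2\|w\|_\infty\le\|w_x\|_1$.

Iteration on levels goes back to De Giorgi \cite{DG} and Stampacchia \cite{Sta}, and $F$ is the quantity compared in symmetrization arguments such as \cite{Ban}. Our entropy is a translate of the truncated one in \cite{BL}. What makes the argument short is that each step removes only a small fixed fraction of the mass, so that no smallness is needed to start the iteration. For blow-up we use Kaplan's test function method \cite{Kap}.

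The same estimate gives the long time behavior, which is the second theorem of \cite{BL} (Theorem 1.2 there, in the formulation of its Section 6; see Remark \ref{rem:bounded}).

\begin{theorem}\label{thm:long}
Suppose that $\|b(t)\|_{p,\infty}$ in case \eqref{H1}, or $\|b_x(t)\|_{p,\infty}$ in case \eqref{H2}, is bounded on $(0,\infty)$. If $k\ge\kappa$, every global solution with $m=\|u_0\|_1>0$ satisfies
\[
\|u(t)\|_\infty\le \frac{Km}{\sqrt t}\qquad\text{for }t\ge K^2m^2,
\]
and for all $t>0$ if $k=\kappa$. The constant $K$ depends only on $k$, $p$, $m$ and the bound on the drift.

If $k<\kappa$, each of the two classes contains a drift $b=b(x)$ for which $\liminf_{t\to\infty}\|u(t)\|_\infty>0$ whenever $u_0\ge0$, $u_0\not\equiv0$.
\end{theorem}

\subsection{Structure of the paper}
Sections \ref{s:prelim} and \ref{s:local} contain standard material: the notion of solution, the chain rule, $L^1$ contraction and local existence. The new argument is in Section \ref{s:global}, where global existence is proved. Section \ref{s:blowup} treats blow-up, and Section \ref{s:long} proves Theorem \ref{thm:long}. No result of \cite{BL} or \cite{GSZZ} is used.

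\section{Preliminaries}\label{s:prelim}

We write $X=L^1(\R)\cap L^\infty(\R)$, with the sum of the two norms, and $f(s)=s^{k+1}$ for $s\ge0$. For $s<0$ we let $f$ be any locally Lipschitz extension with $|f(s)|\le|s|^{k+1}$, for instance $|s|^ks$. Sections \ref{s:prelim}--\ref{s:global} use only this bound and the local Lipschitz property.

\subsection{The drift}
Let $g^*$ be the decreasing rearrangement of $|g|$ and $\|g\|_{p,\infty}=\sup_{s>0}s^{1/p}g^*(s)$. If $q<p$ and $A$ has finite measure, then
\[
\int_A|g|^q\le\int_0^{|A|}(g^*)^q\le\frac{\|g\|_{p,\infty}^q}{1-q/p}\,|A|^{1-q/p}.
\]
Taking $q=2$ or $q=1$, we find a constant $B$ such that, for a.e.\ $t\in(0,T)$ and all such $A$,
\begin{equation}\label{eq:B}
\|b(t)\|_{L^2(A)}\le B|A|^{\kappa-\frac12}\ \text{ in case \eqref{H1}},\qquad
\|b_x(t)\|_{L^1(A)}\le B|A|^{\kappa-1}\ \text{ in case \eqref{H2}}.
\end{equation}
In case \eqref{H2} this gives $|b|\le C(1+|x|)$. In case \eqref{H1}, the inclusion $L^{p,\infty}\subset L^2+L^\infty$ gives
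\begin{equation}\label{eq:mult}
\|b(t)v\|_1+\|b(t)v\|_2\le C\|v\|_X .
\end{equation}
Estimate \eqref{eq:mult} also holds for every bounded drift.

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and put $\chi_R(x)=\chi(x/R)$. For every $v\in L^\infty((0,T),X)$,
\begin{equation}\label{eq:cutoff}
\lim_{R\to\infty}\int_0^T\!\!\int\big(|b\chi_R'|+|\chi_R''|\big)|v|=0 .
\end{equation}
In case \eqref{H1} this follows from \eqref{eq:mult}. In case \eqref{H2} it holds because $b\chi_R'$ is bounded uniformly in $R\ge1$ and vanishes for $|x|<R$.

\subsection{Solutions and the chain rule}

\begin{definition}\label{def:sol}
A \emph{solution on $[0,T]$} is a function $u\in L^\infty((0,T),X)$ such that
\[
\int_0^T\!\!\int\big(u\varphi_t+bf(u)\varphi_x+u\varphi_{xx}\big)+\int u_0\,\varphi(0)=0
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R).
\]
A solution on $[0,T^*)$ is a solution on $[0,T]$ for every $T<T^*$.
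\end{definition}

This class contains the Duhamel solutions of \cite{BL}. For $\zeta\in C_c^\infty(\R)$, the product $\zeta u$ solves the heat equation with datum $\zeta u_0\in L^2$ and source
\[
\zeta'bf(u)+\zeta''u-\big(\zeta bf(u)+2\zeta'u\big)_x\in L^2((0,T),H^{-1}).
\]
The linear energy estimate (see \cite[Chapter III]{Sho}) therefore gives
\begin{equation}\label{eq:reg}
\zeta u\in L^2((0,T),H^1)\cap H^1((0,T),H^{-1})\subset C([0,T],L^2).
\end{equation}
The norms are controlled by $T$, $\zeta$, $f$, $\sup|u|$ and the $L^2$ norm of $b$ on $(0,T)\times\operatorname{supp}\zeta$. We always use the representative that is continuous in $L^2_\loc$.

For $a\ge0$ and $h>0$ define the entropy
\[
\eta_{a,h}(s)=\frac1h\int_a^{a+h}(s-\lambda)_+\,d\lambda,\qquad\text{so that}\qquad
h\,\eta_{a,h}'(s)=\min\{(s-a)_+,h\}.
\]

\begin{lemma}\label{lem:chain}
Let $u,v$ be solutions on $[0,T]$, where $v=0$ is allowed. Put $z=u-v$, $g=b(f(u)-f(v))$ and $w=\min\{(z-a)_+,h\}$. Then for $0\le s\le t\le T$
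\begin{equation}\label{eq:chain}
\Big[\int\chi_R\,\eta_{a,h}(z)\Big]_s^t=\frac1h\int_s^t\!\!\int\chi_R\,(g-w_x)\,w_x+o(1)
\qquad\text{as }R\to\infty,
\end{equation}
where the error is uniform in $a$ and $h$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_{a,h}$. We test $z_t=(z_x-g)_x$ with $\chi_R\eta'(z)=\chi_Rw/h$. This is justified by mollifying in $x$, since $z_x$ and $g$ are locally square integrable. As $z_xw_x=w_x^2$, we obtain \eqref{eq:chain} with the error
\[
\int_s^t\!\!\int\big(\chi_R'\,g\,\eta'(z)+\chi_R''\,\eta(z)\big).
\]
Now $0\le\eta'\le1$, $0\le\eta(z)\le|z|$ and $|g|\le C|b||z|$, so \eqref{eq:cutoff} applies.
\end{proof}

\section{Local existence and uniqueness}\label{s:local}

Both arguments in this section are classical; for the first, compare \cite[Theorem 3.3]{BFZ}.

\begin{proposition}\label{prop:contr}
Any two solutions satisfy $\int(u(t)-v(t))_+\le\int(u_0-v_0)_+$. In particular solutions are unique, $\|u(t)\|_1\le\|u_0\|_1$, and $u\ge0$ if $u_0\ge0$.
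\end{proposition}

\begin{proof}
Take $a=s=0$ in \eqref{eq:chain}. Outside $\{0<z<h\}$ we have $w_x=0$ a.e., and on this set $|g|\le Ch|b|$. Hence $(g-w_x)w_x\le Ch^2b^2$. Let $h\to0$ and then $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:local}
Assume \eqref{H1}, or assume \eqref{H2} with $b$ bounded. For every $u_0\in X$ there is a solution on a maximal interval $[0,T^*)$, $T^*>0$. If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T^*$.
\end{proposition}

\begin{proof}
Let $G$ be the heat kernel and
\[
\Phi[u](t)=G(t)*u_0-\int_0^tG_x(t-s)*\big(b(s)f(u(s))\big)\,ds .
\]
Let $r\ge2\|u_0\|_X$ and $\tau\le1$. We have $\|G_x(t)\|_1=Ct^{-1/2}$ and $\|G_x(t)\|_2=Ct^{-3/4}$. By Young's inequality and \eqref{eq:mult}, $\Phi$ has Lipschitz constant at most $C(r)\tau^{1/4}$ on the ball of radius $r$ in $L^\infty((0,\tau),X)$. Also $\|\Phi[0]\|\le r/2$. So $\Phi$ is a contraction of this ball for a time $\tau$ that depends on $u_0$ only through $r$, and its fixed point is a solution. Since the $L^1$ norm does not increase, we can restart with a fixed time step as long as the $L^\infty$ norm stays below a given bound.
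\end{proof}

\section{Global existence in the subcritical and critical case}\label{s:global}

Throughout this section $u$ is a solution on $[0,T]$, $B$ is the constant in \eqref{eq:B}, and $m=\|u_0\|_1>0$. The exponent $k>0$ is arbitrary until Theorem \ref{thm:global}.

\subsection{Entropy dissipation}
The two classes of drifts lead to the same inequality.

\begin{lemma}\label{lem:entropy}
For $a,h>0$ let
\[
E(t)=\int\eta_{a,h}(u(t)),\qquad w=\min\{(u-a)_+,h\},\qquad \mu(t)=|\{u(t)>a\}|.
\]
Then $E$ is absolutely continuous, and for a.e.\ $t$ we have $w(t)\in H^1(\R)$ and
\begin{align}
2\|w\|_\infty&\le\mu^{\frac12}\|w_x\|_2,\label{eq:steep}\\
hE'&\le-\|w_x\|_2^2+B(a+h)^{k+1}\mu^{\kappa-\frac12}\|w_x\|_2 .\label{eq:entropy}
\end{align}
\end{lemma}

\begin{proof}
Note that $\mu\le m/a$, and that $w$ and $w_x$ vanish a.e.\ outside $\{u>a\}$. Use \eqref{eq:chain} with $v=0$. Then
\[
gw_x=bf(a+w)w_x=bP(w)_x,\qquad P(r)=\int_0^rf(a+\rho)\,d\rho,\qquad |P(w)|\le(a+h)^{k+1}w .
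\]
In case \eqref{H1}, $|gw_x|\le\frac12w_x^2+Cb^2\mathbf 1_{\{u>a\}}$. In case \eqref{H2}, integration by parts and \eqref{eq:cutoff} give $\iint\chi_Rgw_x=-\iint\chi_Rb_xP(w)+o(1)$. By \eqref{eq:B}, the function $b^2\mathbf 1_{\{u>a\}}$, respectively $b_xP(w)$, is integrable on $(0,T)\times\R$. So in both cases \eqref{eq:chain} bounds $\iint\chi_Rw_x^2$ as $R\to\infty$. Thus $w_x\in L^2((0,T)\times\R)$, and in the limit
\[
hE'=-\|w_x\|_2^2+D,\qquad
D=\int bf(a+w)w_x\quad\text{or}\quad D=-\int b_xP(w),\ \text{ respectively.}
\]
Since $w(t)\in H^1$ vanishes at $\pm\infty$, we have $2\|w\|_\infty\le\|w_x\|_1\le\mu^{1/2}\|w_x\|_2$, which is \eqref{eq:steep}. Finally, by \eqref{eq:B},
\[
\frac{|D|}{(a+h)^{k+1}}\le
\begin{cases}
B\mu^{\kappa-\frac12}\|w_x\|_2&\text{in case \eqref{H1}},\\[2pt]
B\mu^{\kappa-1}\|w\|_\infty\le B\mu^{\kappa-\frac12}\|w_x\|_2&\text{in case \eqref{H2}},
\end{cases}
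\]
which gives \eqref{eq:entropy}.
\end{proof}

\subsection{Bounds on the mass above a level}
Recall that $F(t,\lambda)=\int(u(t)-\lambda)_+$.

\begin{lemma}\label{lem:step}
Let $0<h\le a$ and $0<2d\le M$ satisfy
\begin{equation}\label{eq:cond}
B(3a)^{k+1}(d/h)^\kappa\le h .
\end{equation}
If $F(t,a)\le M$ for all $t\in[s,T]$, then
\[
F(t,a+2h)\le M-d\qquad\text{for }s+(d/h)^2\le t\le T .
\]
If moreover $u(s)\le a$, the conclusion holds for all $t\in[s,T]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:entropy} with $a+h$ in place of $a$. Then $\mu=|\{u>a+h\}|$, and $E(t)$ is the average of $F(t,\cdot)$ over $[a+h,a+2h]$. Since $(u-a)_+\ge(u-a-h)_++h\mathbf 1_{\{u>a+h\}}$, on $[s,T]$ we have
\begin{equation}\label{eq:sandwich}
F(t,a+2h)\le E(t)\le F(t,a+h)\le M-h\mu(t).
\end{equation}
Consider a time at which $E>M-d$ and \eqref{eq:steep}, \eqref{eq:entropy} hold. By \eqref{eq:sandwich},
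\[
0<h\mu<d\le M-d<F(t,a+h).
\]
The inequality $F(t,a+h)>h\mu$ forces $u(t)$ to exceed $a+2h$ somewhere. Hence $\|w\|_\infty=h$, and \eqref{eq:steep} gives $\|w_x\|_2\ge2h\mu^{-1/2}$. From $\mu<d/h$ and \eqref{eq:cond} we now get
\[
B(a+2h)^{k+1}\mu^{\kappa-\frac12}\le h\mu^{-\frac12}\le\tfrac12\|w_x\|_2 ,
\]
so that, by \eqref{eq:entropy},
\[
E'\le-\frac{\|w_x\|_2^2}{2h}\le-\frac{2h}{\mu}\le-\frac{2h^2}{d}
\qquad\text{a.e.\ on }\{E>M-d\}.
\]
Since $E(s)\le M$, the function $E$ is at most $M-d$ after a time $d^2/(2h^2)$, and it cannot exceed this value again. If $u(s)\le a$, then $E(s)=0$ and no waiting is needed. The first inequality in \eqref{eq:sandwich} concludes the proof.
\end{proof}

\subsection{Bound on the \texorpdfstring{$L^\infty$}{L-infinity}-norm}
Choose $\eps\in(0,\frac12]$ and $K$ by
\begin{equation}\label{eq:K}
3^{k+1}B(\eps m)^\kappa\le1,\qquad K=e^{6/\eps}.
\end{equation}

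\begin{proposition}\label{prop:sup}
Let $a>0$ be such that $\lambda^k\le\lambda^\kappa$ for all $\lambda\in[a,Ka]$. Then
\[
\|u(t)\|_\infty\le Ka\qquad\text{for }m^2/a^2\le t\le T .
\]
If $\|u_0\|_\infty\le a$, the bound holds for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Let $q=(1-\eps)^{1/3}$, so that $1-q\ge\eps/3$. Starting from $a_0=a$ and $t_0=0$, define
\[
M_j=q^{3j}m,\qquad d_j=\eps M_j,\qquad h_j=q^ja_j,\qquad
a_{j+1}=a_j+2h_j,\qquad t_{j+1}=t_j+(d_j/h_j)^2 .
\]
Then $M_{j+1}=M_j-d_j$ and $d_j/h_j=\eps mq^{2j}/a_j$. The levels and the times stay bounded:
\[
a\le a_j\le a\exp\Big(2\sum_{i\ge0}q^i\Big)\le Ka,\qquad
t_j\le\frac{\eps^2m^2}{a^2}\sum_{i\ge0}q^{4i}\le\frac{\eps m^2}{a^2}\le\frac{m^2}{a^2}.
\]
Condition \eqref{eq:cond} holds at every step, because $\kappa>\frac12$ and
\[
\frac{B(3a_j)^{k+1}(d_j/h_j)^\kappa}{h_j}
=3^{k+1}B(\eps m)^\kappa\cdot a_j^{k-\kappa}\cdot q^{(2\kappa-1)j}\le1 .
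\]
Proposition \ref{prop:contr} gives $F(t,a_0)\le m=M_0$. By Lemma \ref{lem:step} and induction, $F(t,a_j)\le M_j$ for $t_j\le t\le T$. Letting $j\to\infty$, we find $F(t,Ka)=0$, that is $u(t)\le Ka$, for $t\ge m^2/a^2$. If $u_0\le a$, the same induction works with all $t_j=0$. The lower bound follows by considering $-u$, which solves the equation with the nonlinearity $-f(-s)$.
\end{proof}

\begin{theorem}\label{thm:global}
Assume \eqref{H1} or \eqref{H2}, and $k\le\kappa$. For every $u_0\in X$ there is a unique solution on $[0,\infty)$. For every $T$ it satisfies, with $K$ as in \eqref{eq:K},
\begin{equation}\label{eq:global}
\|u(t)\|_\infty\le K\max\{1,\|u_0\|_\infty\},\qquad 0\le t\le T .
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is Proposition \ref{prop:contr}. Since $\lambda^k\le\lambda^\kappa$ for $\lambda\ge1$, Proposition \ref{prop:sup} with $a=\max\{1,\|u_0\|_\infty\}$ gives \eqref{eq:global} for any solution on $[0,T]$. Under the hypotheses of Proposition \ref{prop:local}, this rules out $T^*<\infty$.

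It remains to construct a solution for an unbounded drift satisfying \eqref{H2}. The truncations $b_n=\max\{-n,\min\{b,n\}\}$ satisfy $|b_n|\le|b|$ and $|(b_n)_x|\le|b_x|$, so \eqref{eq:B} holds with the same $B$. The corresponding global solutions $u_n$ obey \eqref{eq:global} and $\|u_n(t)\|_1\le m$, and hence the local bounds \eqref{eq:reg} uniformly in $n$. By the Aubin--Lions lemma \cite[Chapter III]{Sho}, such bounds imply precompactness in $L^2((0,T)\times I)$ for every bounded interval $I$. A subsequence thus converges a.e., and by dominated convergence its limit is a solution on $[0,T]$. By uniqueness, the solutions obtained for different $T$ agree.
\end{proof}

\section{Blow-up in finite time}\label{s:blowup}

Let $k>\kappa$. Fix $\gamma\in(\kappa,k)$ and set
\begin{equation}\label{eq:drift}
b(x)=-\operatorname{sgn}(x)\,|x|^{\gamma-1}\chi(x).
\end{equation}
If $\kappa=1-\frac1p$, then $\gamma-1>-\frac1p$, so $b\in L^p$ and \eqref{H1} holds. If $\kappa=2-\frac1p$, then $\gamma>1$ and $\gamma-2>-\frac1p$, so $b$ is bounded and continuous, $b_x\in L^p$, and \eqref{H2} holds. Proposition \ref{prop:local} applies in both cases.

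\begin{theorem}\label{thm:blowup}
Let $b$ be given by \eqref{eq:drift} and let $m>0$. If $\ell>0$ is small enough, then every nonnegative $u_0\in X$ of mass $m$ supported in $[-\ell/2,\ell/2]$ has $T^*<\infty$. Consequently $\|u(t)\|_\infty\to\infty$ as $t\to T^*$.
\end{theorem}

\begin{proof}
For $\ell\le1$ let $\phi(x)=(1-x^2/\ell^2)_+^2$. This function belongs to $W^{2,\infty}$ and has compact support, so it is an admissible test function. Direct computation gives
\[
\phi''\ge-4\ell^{-2}\phi,\qquad
b\phi'=4\ell^{-2}|x|^\gamma(1-x^2/\ell^2)_+\ge4\ell^{-2}|x|^\gamma\phi .
\]
Since $\gamma<k$, the integral $I=\int\phi\,|x|^{-\gamma/k}=C\ell^{1-\gamma/k}$ is finite. As $u\ge0$, the function $y(t)=\int\phi\,u(t)$ satisfies
\[
\begin{split}
y'=\int\big(b\phi'u^{k+1}+\phi''u\big)&\ge\frac4{\ell^2}\Big(\int\phi\,|x|^\gamma u^{k+1}-y\Big)\\
\big[\text{H\"older}\big]\quad&\ge\frac4{\ell^2}\,y\,\Big(\frac{y^k}{I^k}-1\Big).
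\end{split}
\]
Choose $\ell$ so small that $I<m/2$. Since $\phi\ge9/16$ on the support of $u_0$, we have $y(0)>I$. Therefore $y$ increases, and $y'\ge cy$ on $[0,T^*)$ for some $c>0$. But $y\le m$, so $T^*<\infty$.
\end{proof}

Theorems \ref{thm:global} and \ref{thm:blowup} prove Theorem \ref{thm:main}.

\section{Long time behavior of solutions}\label{s:long}

Under the hypothesis of Theorem \ref{thm:long}, the constants $B$ and $K$ do not depend on $T$.

\begin{proof}[Proof of Theorem \ref{thm:long}]
\emph{The case $k\ge\kappa$.} Apply Proposition \ref{prop:sup} with $a=m/\sqrt t$. Its hypothesis always holds if $k=\kappa$. If $k>\kappa$, it holds when $Ka\le1$, that is, when $t\ge K^2m^2$.

\emph{The case $k<\kappa$.} We use the stationary solution from \cite[Section 6]{BL}:
\[
\bar u(x)=(1+x^2)^{-\frac{\kappa}{2k}}\in X,\qquad
b(x)=\frac{\bar u_x}{\bar u^{k+1}}=-\frac\kappa k\,x\,(1+x^2)^{\frac\kappa2-1}.
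\]
We have $|b|\le C(1+|x|)^{\kappa-1}$ and $|b_x|\le C(1+|x|)^{\kappa-2}$. So \eqref{H1} holds if $\kappa=1-\frac1p$, and \eqref{H2} holds if $\kappa=2-\frac1p$. Let $u$ be the global solution with datum $u_0\ge0$, $u_0\not\equiv0$. Since $\min\{\bar u,u\}=\bar u-(\bar u-u)_+$, Proposition \ref{prop:contr} gives
\[
\int\min\{\bar u,u(t)\}\ge\int\min\{\bar u,u_0\}>0\qquad\text{for all }t .
\]
By dominated convergence, $\|u(t)\|_\infty$ cannot tend to $0$ along any sequence of times.
\end{proof}

\begin{remark}\label{rem:bounded}
In case \eqref{H2} the drift just used is only locally bounded, which is the hypothesis of \cite[Section 6]{BL}. The introduction of \cite{BL} also lists global bounds on $b$ itself. These cannot be kept in the non-decay statement for the whole range $k<\kappa$. Indeed, a bounded drift satisfies \eqref{H1} with $p=\infty$, so all global solutions decay when $k\ge1$. When $k<1$, the example above with $1$ in place of $\kappa$ has $b$ bounded and $b_x\in L^1\cap L^\infty$.
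\end{remark}

\begin{remark}
The decay estimate holds on any interval of existence and does not require $u$ to be bounded uniformly in time. So for $k>\kappa$, under the hypotheses of Proposition \ref{prop:local} and Theorem \ref{thm:long}, a solution either blows up no later than $K^2m^2$, or is global and decays like $t^{-1/2}$.
\end{remark}

\end{document}
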